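\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bL}{\mathbb L}
\newcommand{\bK}{\mathbb K}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\title[The least Hodge number $h^{1,1}$]{The least Hodge number $h^{1,1}$ of surfaces with given irregularity and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an error of at most $17$, the least Hodge number $h^{1,1}$ of a complex smooth projective surface with given irregularity $q$ and geometric genus $p_g\geq 26q+633$. The Bogomolov--Miyaoka--Yau inequality requires $h^{1,1}\geq p_g+q+1$, and we show that every value $h^{1,1}\geq p_g+q+18$ occurs. If $p_g\equiv 6q+4 \pmod{10}$, every value allowed by the inequality occurs. We also show that, for every $q\geq 2$, equality is attained by infinitely many surfaces without irregular pencils of genus $\geq 2$.
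\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected smooth projective surface over $\bC$. Its Hodge diamond is determined by the irregularity $q$, the geometric genus $p_g$ and the number $h^{1,1}$. We write $\chi=1-q+p_g$. An irregular pencil of genus $b>0$ on $S$ is a fibration of $S$, with connected fibres, over a curve of genus $b$.

If $p_g>0$, Noether's formula and the Bogomolov--Miyaoka--Yau inequality give
\begin{equation}\label{bmy}
h^{1,1}-(p_g+q+1)=9\chi-K_S^2\geq 0 .
\end{equation}
Blowing up a point adds one to $h^{1,1}$ and preserves $q$ and $p_g$. Listing the Hodge diamonds of surfaces therefore amounts to finding the least $h^{1,1}$ for each pair $(q,p_g)$. We prove two theorems about this minimum.

\begin{theorem}\label{main}
Let $q\geq 0$, $p\geq 26q+633$ and $h$ be integers.
\begin{itemize}
\item[(i)] If $h\geq p+q+18$, there is a smooth projective surface of general type with irregularity $q$, geometric genus $p$ and $h^{1,1}=h$.
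\item[(ii)] If $p\equiv 6q+4\pmod{10}$, such a surface exists if and only if $h\geq p+q+1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{nopencil}
For all integers $q\geq 2$ and $k\geq 1$ there is a surface with ample canonical class and irregularity $q$, without irregular pencils of genus $\geq 2$, such that
\[
h^{1,1}=p_g+q+1=25k(q-1)^2+2q .
\]
\end{theorem}

Lower bounds for $h^{1,1}$ have been studied especially for surfaces of general type without irregular pencils of genus $\geq 2$. For these, Lazarsfeld and Popa \cite{LP} obtained $h^{1,1}\geq 3q-2$, and $h^{1,1}\geq 3q-1$ for $q$ odd. Causin, Mendes Lopes and Pirola \cite{CMP} obtained $h^{1,1}\geq 4q-3$ when $q-1$ is a power of $2$. Theorem \ref{nopencil} shows that the absence of pencils gives no improvement of \eqref{bmy} for any $q\geq 2$, and that equality is reached already when $p_g$ is quadratic in $q$.

Theorem \ref{main} concerns the two-dimensional case of the construction problem for Hodge numbers, for which we refer to \cite{Si} and \cite{Sc}. The closest earlier results are the following:
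\begin{itemize}
\item[-] Sommese \cite{So} showed that the ratios $c_1^2/c_2$ are dense in $[1/5,3]$, and Chen \cite{Ch} realized the Chern numbers of positive signature outside finitely many lines parallel to $K^2=9\chi$. These results do not prescribe $q$;
\item[-] for each fixed $q$, the ratio $K^2/\chi$ can be made arbitrarily close to $9$, by Roulleau and Urz\'ua \cite{RU}. Troncoso and Urz\'ua \cite{TU} proved the same for each fixed fundamental group. These results do not prescribe $p_g$, nor do they bound $9\chi-K^2$;
\item[-] for $q=1$, Stover \cite{St} showed that \eqref{bmy} is sharp for every $p_g\geq 1$, by taking covers of the Cartwright--Steger surface.
\end{itemize}

Our solution of the construction problem is not complete. We do not treat the range $p_g<26q+633$, and in nine residue classes modulo $10$ up to $17$ values of $h^{1,1}$ remain undecided. We also do not determine the least $h^{1,1}$ of a surface without pencils as a function of $q$ alone.

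Theorem \ref{main} is deduced from the following existence statement.

\begin{proposition}\label{family}
Let $q\geq 0$, $j,n\in\{0,1\}$ and $m\in\{0,1,2\}$. Let $d\geq 5q+126$ be an integer with $d\equiv q+j+1\pmod 2$. Then there is a smooth projective surface of general type with irregularity $q$ and
\[
\chi=5d+3j-4m+n,\qquad 9\chi-K^2=3j+3m+11n .
\]
\end{proposition}

Both theorems start from Hirzebruch's covers of the plane branched on a complete quadrangle \cite{Hi} and their quotients, studied in \cite{Is}, \cite{BC} and \cite{CD}. The use of base changes of a fibration on such a cover goes back to Sommese \cite{So}. Here we choose a fibration with multiple fibres. A base change can then be \'etale on the surface while the genus of the new base is prescribed independently of the degree. We adjust $\chi$ by modifying a bounded number of fibres, and we compute the irregularity with Katz's middle convolution \cite{Ka}. For Theorem \ref{nopencil} we divide by a free action which exchanges two pencils, as is done for surfaces isogenous to a product of mixed type \cite{Ca}.

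Section 2 collects the facts we need on covers and local systems. Proposition \ref{family} and Theorem \ref{main} are proved in Section 3, and Theorem \ref{nopencil} in Section 4. Section 5 contains two consequences.

\section{The quintic del Pezzo surface and local systems}

Let $x,y$ be affine coordinates on $\bP^1\times\bP^1$ and let $Y$ be the blow-up of the three points $(t,t)$, $t\in\{0,1,\infty\}$. It is the del Pezzo surface of degree $5$. Denote by $E_t$ the exceptional curves and by $H_t$, $V_t$, $\Delta$ the strict transforms of $\{x=t\}$, $\{y=t\}$, $\{x=y\}$.

These ten $(-1)$-curves form a normal crossing divisor $D\sim -2K_Y$. It has fifteen nodes, three on each component: $H_s$ meets $V_t$ for $s\neq t$, and $E_t$ meets $H_t$, $V_t$ and $\Delta$. The topological Euler number of $Y\setminus D$ is $2$. The $\bQ$-divisor
\[
L:=K_Y+\tfrac45 D\equiv -\tfrac35K_Y
\]
is ample, has $L^2=9/5$, and has degree $3/5$ on each component of $D$.

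\begin{definition}
A finite cover $\pi\colon Z\to Y$, \'etale outside $D$, is \emph{uniform} if $Z$ is smooth and $\pi$ is given in local coordinates by $(s,t)\mapsto(s^5,t)$ over the smooth points of $D$ and by $(s,t)\mapsto(s^5,t^5)$ over the nodes.
\end{definition}

The following computation is Hirzebruch's \cite{Hi}.

\begin{lemma}\label{uniform}
If $Z\to Y$ is uniform of degree $N$, then $K_Z$ is ample, $K_Z^2=9N/5$, $c_2(Z)=3N/5$ and $\chi(Z)=N/5$.
\end{lemma}

\begin{proof}
One has $K_Z=\pi^*L$. Counting preimages over $Y\setminus D$, over the smooth part of $D$ and over the nodes gives $c_2(Z)=N(2-\frac{10}{5}+\frac{15}{25})$.
\end{proof}

Let $f_1,\dots,f_r$ be rational functions on $Y$ with zeros and poles in $D$, and let $Z$ be the normal cover obtained by extracting their fifth roots. The \emph{vector} of a component of $D$ is the element of $(\bZ/5)^r$ formed by the orders of the $f_i$ along it. The cover has ramification index $5$ over the components with non-zero vector and is unramified over the others. At a node we shall meet three cases (see \cite[III.5]{BHPV}):
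\begin{itemize}
\item[-] if the two vectors are linearly independent, $Z$ is smooth there and the cover is locally $(s,t)\mapsto (s^5,t^5)$;
\item[-] if exactly one of them is zero, $Z$ is smooth there and the cover is locally $(s,t)\mapsto (s^5,t)$;
\item[-] if they are non-zero and one is twice the other, $Z$ is locally the normalization of $u^5=st^2$. This is the quotient singularity $\frac15(1,2)$. Its minimal resolution is a chain of a $(-2)$-curve and a $(-3)$-curve, so resolving it adds $2$ to the Euler number and subtracts $2/5$ from $K^2$.
\end{itemize}

To compute irregularities we use the following standard consequence of the invariant cycle theorem. If $f\colon S\to B$ is a fibration with connected fibres, smooth over a Zariski open set $B^\circ\neq\emptyset$, then
\begin{equation}\label{invariants}
2q(S)=2g(B)+\dim H^0(B^\circ,R^1f_*\bC).
\end{equation}

Set $T=\bP^1\setminus\{0,1,\infty\}$ and $\zeta=e^{2\pi i/5}$. For $r,s,a\in\bZ/5$, let $\bL(r,s)$ be the local system of rank one on $T$ with monodromy $\zeta^r$ at $0$ and $\zeta^s$ at $1$. Let $\bK_a$ be the local system of rank one on $\bC^*$ with monodromy $\zeta^a$.

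Let $\bL$ be a local system on $T$ with finite monodromy and let $a\neq 0$. The \emph{middle convolution} $M_a(\bL)$ is the local system on $T$ with stalks
\[
M_a(\bL)_y=H^1\big(\bP^1,\iota_*(\bL\otimes (x-y)^*\bK_a)\big),
\]
where $\iota\colon T\setminus\{y\}\to\bP^1$ is the inclusion. The groups $H^0$ and $H^2$ of this sheaf vanish, because its monodromy at $y$ is the scalar $\zeta^a\neq1$. Hence its Euler characteristic gives
\begin{equation}\label{rank}
\rk M_a(\bL)=\nu_0+\nu_1+\nu_\infty-\rk\bL ,
\end{equation}
where $\nu_t$ is the codimension of the invariants of the local monodromy of $\bL\otimes(x-y)^*\bK_a$ at $t$. We use the following theorem of Katz \cite[2.8.5 and 2.9.8]{Ka}: \emph{if $\bL$ is irreducible, then $M_a(\bL)$ is irreducible or zero.}

\begin{lemma}\label{hyper}
Let $a\neq0$ and $M=M_a(\bL(r,s))$. Then $\rk M+1$ is the number of non-zero elements among $r$, $s$, $r+s+a$. Moreover:
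\begin{itemize}
\item[(i)] if $\rk M=1$, then $M\cong\bL(r',s')$, where $r'=r+a$ if $r\neq0$ and $r'=0$ if $r=0$, and $s'$ is obtained from $s$ in the same way;
\item[(ii)] if $\rk M=2$, no non-zero vector of $M$ is fixed by a subgroup of finite index of $\pi_1(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
The rank is given by \eqref{rank}.

(i) For suitable integral representatives of $r,s,a$, the local system $M$ is spanned by a period $\int x^{r/5}(1-x)^{s/5}(x-y)^{a/5}\,dx$ whose integrand has only three singular points, one of which is $y$. A M\"obius transformation taking these points to $0,1,\infty$ turns the period into a beta value times $y^{r'/5}(1-y)^{s'/5}$, up to integral powers of $y$ and $1-y$.

(ii) Suppose that there is such a vector. We may assume that the subgroup is normal. Its fixed space is then a sub-local system, so by irreducibility $M$ has finite monodromy.

Multiplying $(r,s,a)$ by a unit modulo $5$ replaces $M$ with a Galois conjugate, which again has finite monodromy. Represent $r$, $s$, $a$, $-r-s-a$ by integers between $1$ and $4$. Their sum is $5$, $10$ or $15$. The sum $5$ occurs only for permutations of $(1,1,1,2)$, whose double has sum $10$, and the sum $15$ occurs only for the negatives of these. So we may assume that the sum is $10$.

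The invariant hermitian intersection form on $M$ then has signature $(1,1)$, by \cite[Corollary 2.21]{DM}. A finite group also preserves a definite hermitian form. This is a contradiction, since two invariant hermitian forms on an irreducible representation are proportional.
\end{proof}

\section{Proof of Proposition \ref{family} and Theorem \ref{main}}

We first construct the base curves. The method, joining permutation representations along handles, goes back to Higman and Conder (see \cite{Co} and \cite{Ev}).

\begin{lemma}\label{belyi}
Let $q\geq0$, $j\in\{0,1\}$ and $d\geq 5q+126$, with $d\equiv q+j+1\pmod 2$. There are a curve $B$ of genus $q$ and a map $\varphi\colon B\to\bP^1$ of degree $d$, unramified over $T$, such that:
\begin{itemize}
\item[(i)] exactly $j$ points have ramification index $3$, and they lie over $0$; all the other points have index $1$ or $5$;
\item[(ii)] at least eight points over $0$ have index $1$.
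\end{itemize}
\end{lemma}

\begin{proof}
Permutations act on the right. A connected cover of $T$ is given by two permutations $\alpha,\beta$ of a finite set which generate a transitive group. The ramification indices over $0$, $1$, $\infty$ are the lengths of the cycles of $\alpha$, $\beta$, $\alpha\beta$.

A \emph{handle} is a pair $(p,p')$ of distinct fixed points of $\alpha$ with $p^\beta=p'$. Suppose that a pair $(\alpha,\beta)$, not necessarily transitive, has five disjoint handles $(p_i,p_i')$. Put $\gamma=(p_1'\cdots p_5')$, so that $\beta\gamma^{-1}\beta^{-1}=(p_5\cdots p_1)$, and set
\[
\alpha'=\gamma\,\alpha\,\beta\gamma^{-1}\beta^{-1}.
\]
Then $\alpha'$ is obtained from $\alpha$ by replacing ten fixed points with two $5$-cycles, and $\alpha'\beta=\gamma(\alpha\beta)\gamma^{-1}$ has the same cycle type as $\alpha\beta$. Passing from $(\alpha,\beta)$ to $(\alpha',\beta)$ thus merges the orbits containing the five handles and adds $8$ to the total ramification. We say that we have \emph{joined} the handles.

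We use the following four transitive blocks, indexed by their degree.
\begin{itemize}
\item[$P_5$:] $\alpha=1$ and $\beta=(1\,2\,3\,4\,5)$. It has genus $0$ and handles $(1,2)$, $(3,4)$.
\item[$P_6$:] $\alpha=(1\,2\,3)$ and $\beta=(4\,5\,6\,2\,1)$, so $\alpha\beta=(2\,3\,4\,5\,6)$. It has genus $0$ and the handle $(4,5)$.
\item[$P_7$:] $\alpha=(1\,2\,3\,4\,5)$ and $\beta=(6\,7\,3\,2\,1)$, so $\alpha\beta=(3\,4\,5\,6\,7)$. It has genus $0$ and the handle $(6,7)$.
\item[$P_{25}$:] On $(\bZ/5)^2$, put $(i,k)^\beta=(i+1,k)$ and $(i,k)^\alpha=(i,k+c_i)$, where $(c_0,\dots,c_4)=(0,0,1,1,3)$. Then $\alpha$, $\beta$, $\alpha\beta$ are products of $3$, $5$, $5$ disjoint $5$-cycles. It has genus $2$ and the five handles $((0,k),(1,k))$.
\end{itemize}
Given a connected cover with a handle, we add some blocks and join that handle with four handles of the new blocks, using at least one from each block. By the Hurwitz formula, the effect on the pair (degree, genus) is as follows:
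\begin{itemize}
\item[(a)] one copy of $P_{25}$ adds $(25,5)$;
\item[(b)] three copies of $P_5$ add $(15,1)$;
\item[(c)] $t$ copies of $P_7$ and $4-t$ copies of $P_5$, with $0\leq t\leq3$, add $(20+2t,0)$.
\end{itemize}
In each case the new cover is connected and still has a handle.

Write $q=5q'+q''$ with $0\leq q''\leq 4$. Start from $P_{5+j}$, and apply (a) $q'$ times and (b) $q''$ times. The result has genus $q$ and degree
\[
d_0=5q+5+j+10q''\leq 5q+46 .
\]
The number $d-d_0-20$ is even and at least $60$. Applying (c) $l$ times adds any even number between $20l$ and $26l$ to the degree, and for $l\geq3$ these intervals contain all even numbers $\geq 60$. So we can reach degree $d-20$. A last application of (c), with $t=0$, gives degree $d$ and leaves at least twelve fixed points of $\alpha$.
\end{proof}

Next we describe the surface whose base we shall change. Let $X\to Y$ be the cover of degree $25$ given by
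\[
u^5=x(1-x)(x-y),\qquad w^5=x\,y^3(1-y)^4 .
\]
The vector of $\Delta$ is $(1,0)$, and the other vectors are:
\[
\begin{array}{c|ccc}
 t & 0 & 1 & \infty\\ \hline
 H_t & (1,1) & (1,0) & (2,4)\\
 V_t & (0,3) & (0,4) & (4,3)\\
 E_t & (2,4) & (2,4) & (2,2)
\end{array}
\]
At each of the fifteen nodes the two vectors are independent, so $X$ is uniform. It is one of the surfaces with $K^2=45$ classified in \cite{BC}.

The fibres of $y\colon X\to\bP^1$ are connected, because the vectors of $H_0$ and $H_1$ span $(\bZ/5)^2$. For $t\in\{0,1,\infty\}$ the fibre over $t$ is $5\Phi_t$, where $\Phi_t$ is the reduced preimage of $V_t+E_t$. The curve $\Phi_t$ has degree $5$ over each of $V_t$ and $E_t$, and it has a single node. There are five nodes of $D$ on $V_t+E_t$, so the Euler number of $\Phi_t$ is $-5-5+5=-5$.

Now fix $q,j,m,n,d$ as in Proposition \ref{family} and take $\varphi\colon B\to \bP^1$ as in Lemma \ref{belyi}. We regard $y=\varphi$ as a function on $B$. Let $l\in\{1,\dots,5\}$ satisfy $l\equiv 2m+n\pmod 5$. Since $l+m+n\leq8$, we can mark distinct points of index $1$ over $0$, namely
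\[
l \text{ points of type I},\qquad m\text{ points of type II},\qquad n\text{ points of type III}.
\]
Consider the divisor with coefficients $-1$, $2$, $1$ at the points of type I, II, III respectively. Its degree is a multiple of $5$, so it is linearly equivalent to five times a divisor. Hence there is $\theta\in\bC(B)^*$ whose order is congruent modulo $5$ to these coefficients at the marked points, and to $0$ at all other points. The function
\[
\psi=\theta\, y^3(1-y)^4
\]
then has order congruent to $2$, $0$, $4$ at the points of type I, II, III.

Let $\pi\colon \overline S\to Y$ be the normalization of $Y$ in the field $\bC(B)(x,u,w)$, where
\begin{equation}\label{equations}
u^5=x(1-x)(x-y),\qquad w^5=x\,\psi .
\end{equation}
The map $\pi$ has degree $25d$ and is \'etale outside $D$. The surface $\overline S$ has a fibration over $B$ with connected fibres.

\begin{lemma}\label{chern}
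The surface $\overline S$ has a smooth projective model $S$, fibred over $B$, with
\[
K_S^2=45d+24j-39m-2n,\qquad c_2(S)=15d+12j-9m+14n .
\]
\end{lemma}

\begin{proof}
We describe $\overline S$ over a small disc around a point $b\in B$.

Suppose that $b$ is not marked. Then $\theta$ is a fifth power on the disc, so there $\overline S$ is the normalized pull-back of $X$. If $\varphi$ has index $1$ at $b$, this is isomorphic to a part of $X$. If the index is $5$, it is \'etale over $X$, because the fibre of $X$ over $\varphi(b)$ has multiplicity $5$. In both cases $\pi$ has the local form of a uniform cover.

If the index is $3$, write $y=\xi^3$ on the disc and $y=\phi^5$ locally on $X$, where $\phi$ is an equation of $\Phi_0$. The normalization of $\xi^3=\phi^5$ is $z^3=\phi$, with $\xi=z^5$. So the fibre over $b$ is $5\Phi_b$ with $\Phi_b\cong\Phi_0$, and $\pi$ has ramification index $15$ along $\Phi_b$. The only singularity of $\overline S$ on this fibre is the point $z^3=st$ over the node of $\Phi_0$, which is of type $A_2$. We have $\Phi_b^2=0$ and $\pi^*L\cdot\Phi_b=6$.

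Suppose now that $b$ is marked and that $\psi$ has order $\kappa$ at $b$. Over the disc, $\overline S$ is a $(\bZ/5)^2$-cover of a neighbourhood of $V_0+E_0$ in $Y$. The vectors of the $H_t$ and of $\Delta$ are those of $X$, while $V_0$ has vector $(0,\kappa)$ and $E_0$ has vector $(2,\kappa+1)$.

\emph{Type I.} The two vectors are $(0,2)$ and $(2,3)$. At all five nodes the vectors are independent, and $\pi$ has the local form of a uniform cover.

\emph{Type II.} The two vectors are $(0,0)$ and $(2,1)$, so $\overline S$ is smooth along the fibre. The fibre is $A_b+5R_b$, where $A_b$ is the pull-back of $V_0$, along which $\pi$ is unramified, and $5R_b$ is the pull-back of $E_0$. Hence
\[
A_b^2=-25,\qquad \pi^*L\cdot A_b=15,\qquad R_b^2=-1 .
\]
The map $R_b\to E_0$ is cyclic of degree $5$ and is branched exactly at $E_0\cap H_0$ and $E_0\cap\Delta$. So $R_b$ is a $(-1)$-curve. The Euler number of the fibre is $-25-5+3\cdot5+2=-13$.

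\emph{Type III.} The two vectors are $(0,4)$ and $(2,0)$. The vector of $E_0$ is twice that of $\Delta$, and at the other four nodes the vectors are independent. So there are five singular points of type $\frac15(1,2)$, lying over $E_0\cap\Delta$. The Euler number of the fibre is $-5-5+4+5=-1$.

Let $e_R$ be the ramification index of $\pi$ along a prime divisor $R$ over $D$. The Hurwitz formula reads
\[
K_{\overline S}\equiv\pi^*L+\sum_R\Big(\frac{e_R}{5}-1\Big)R
=\pi^*L+2\sum_{\text{index }3}\Phi_b-\frac45\sum_{\text{type II}}A_b .
\]
Therefore $K_{\overline S}^2=45d+24j-40m$.

A uniform cover of degree $25d$ has Euler number $15d$. Outside $V_0+E_0$, the fibres of $\pi$ have the same cardinalities as those of such a cover. The preimage of $V_0+E_0$ in a uniform cover has Euler number $-5d$, that is, $-5e$ for each point of $\varphi^{-1}(0)$ of index $e$. In $\overline S$ a point of index $3$ contributes $-5$ instead of $-15$, a point of type II contributes $-13$, and a point of type III contributes $-1$. So $\overline S$ has Euler number $15d+10j-8m+4n$.

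Let $S$ be obtained by resolving $\overline S$ minimally and contracting the $m$ curves $R_b$. The resolution adds $2j+10n$ to the Euler number and $-2n$ to $K^2$. The contractions add $-m$ and $m$ respectively. This gives the stated values.
\end{proof}

\begin{lemma}\label{irregularity}
The surface $S$ has irregularity $q$.
\end{lemma}

\begin{proof}
Let $f\colon S\to B$ be the fibration and let $B^\circ$ be the complement in $\varphi^{-1}(T)$ of the zeros and poles of $\psi$. By \eqref{invariants} we must show that $R^1f_*\bC$ has no non-zero section on $B^\circ$.

Decompose $R^1f_*\bC$ under the group $(\bZ/5)^2$ of the cover \eqref{equations}. The characters correspond to the functions $u^aw^c$, with $a,c\in\bZ/5$, and
\[
(u^aw^c)^5=x^{a+c}(1-x)^a(x-y)^a\,\psi^c .
\]
If $a=0$ the summand is zero, since it comes from the rational curve $w^5=x\psi$. If $a\neq0$ the summand is
\[
\varphi^*M_a(\bL(a+c,a))\otimes\psi^*\bK_c .
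\]
The second factor has finite monodromy. So if the summand has rank $2$, it has no non-zero section by Lemma \ref{hyper}(ii).

By Lemma \ref{hyper}, the remaining cases are $c=-a$ and $c=2a$, where the rank is $1$. There is at least one point of type I. At such a point $y$ is a local coordinate and $\psi$ has order $2$ modulo $5$. By Lemma \ref{hyper}(i), the local monodromy of the summand there is
\[
\zeta^{2c}=\zeta^{-2a}\quad\text{if } c=-a,\qquad\qquad
\zeta^{(2a+c)+2c}=\zeta^{3a}\quad\text{if }c=2a .
\]
In both cases it is non-trivial, so again there is no non-zero section.
\end{proof}

\begin{proof}[Proof of Proposition \ref{family}]
By Lemma \ref{chern} and Noether's formula, $\chi(S)=5d+3j-4m+n$, and hence $9\chi(S)-K_S^2=3j+3m+11n$. The irregularity is $q$ by Lemma \ref{irregularity}. Since $p_g(S)>0$ and $K_S^2>0$, the surface is of general type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
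Choose $(j,m,n)$ according to the residue of $p-6q-4$ modulo $10$, as in the table below, and put $\delta=3j+3m+11n$.
\[
\begin{array}{c|cccccccccc}
p-6q-4 & 0&1&2&3&4&5&6&7&8&9\\ \hline
j & 0&0&0&0&1&1&0&0&1&1\\
m & 0&0&2&2&1&1&1&1&0&0\\
n & 0&1&0&1&0&1&0&1&0&1\\ \hline
\delta & 0&11&6&17&6&17&3&14&3&14
\end{array}
\]
In every column $p-6q-4\equiv 8j-4m+n\pmod{10}$. Equivalently,
\[
(p-q+1)-3j+4m-n\equiv 5(q+j+1)\pmod{10}.
\]
So the left hand side equals $5d$ for an integer $d\equiv q+j+1\pmod2$. Moreover $5d\geq p-q-3\geq 25q+630$, that is, $d\geq5q+126$.

Proposition \ref{family} now gives a surface of general type with irregularity $q$ and $\chi=p-q+1$. Its geometric genus is $p$, and by \eqref{bmy} it has $h^{1,1}=p+q+1+\delta$. Blowing up points yields all larger values of $h^{1,1}$. Since $\delta\leq17$, this proves (i). If $p\equiv6q+4\pmod{10}$ then $\delta=0$, and (ii) follows together with \eqref{bmy}.
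\end{proof}

\section{Proof of Theorem \ref{nopencil}}

Let $C$ be the curve of genus $2$ given by $v^5=x(1-x)^2$. The cyclic cover $x\colon C\to\bP^1$ is totally ramified over $0$, $1$ and $\infty$. A generator of its Galois group acts on $H_1(C,\bZ)\cong\bZ^4$ with characteristic polynomial $t^4+t^3+t^2+t+1$. Hence the characters of $H_1(C,\bZ)$ which it fixes form a group $I$ of order $5$.

Put $N=2k(q-1)$. The group of characters of $H_1(C,\bZ)$ is isomorphic to $(\bC^*)^4$, so it contains a cyclic subgroup $J$ of order $N$ with $I\cap J=\{1\}$. Let $B'\to C$ be the corresponding connected \'etale cyclic cover of degree $N$. Let $\varphi\colon B'\to\bP^1$ be its composition with $x$.

Let $Z_1\to Y$ be the cover of degree $125$ obtained by extracting the fifth roots of
\[
x(1-x)^2,\qquad y(1-y)^2,\qquad x-y .
\]
The vector of $\Delta$ is $(0,0,1)$. The first two entries of the vectors of $H_t$, $V_t$, $E_t$ have the form $(*,0)$, $(0,*)$, $(*,*)$ respectively, where $*$ denotes a non-zero residue. So the vectors are independent at every node, and $Z_1$ is uniform.

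The surface $Z_1$ maps to $C\times C$. Let $Z\to Z_1$ be the pull-back of the \'etale cover $B'\times B'\to C\times C$. The function $x-y$ has a divisor of simple zeros on $B'\times B'$, so $Z$ is connected, with function field $\bC(B'\times B')(z)$, where $z^5=x-y$. It is a uniform cover of $Y$ of degree $125N^2$. Denote by $p_1,p_2\colon Z\to B'$ the two projections.

\begin{lemma}\label{forms}
One has $H^0(\Omega^1_Z)=p_1^*H^0(\Omega^1_{B'})\oplus p_2^*H^0(\Omega^1_{B'})$.
\end{lemma}

\begin{proof}
On $T$, the local system $\varphi_*\bC$ is the sum of the direct images $x_*\eta$ for $\eta\in J$. For $\eta=1$ the direct image is the sum of the five systems $\bL(i,2i)$. If $\eta\neq1$, then $\eta\notin I$, so $x_*\eta$ is irreducible of rank $5$. Its local monodromy at each of $0,1,\infty$ is the regular representation of $\bZ/5$, because $\eta$ is unramified on $C$.

The general fibre of $p_2$ is the connected cyclic cover $z^5=x-y$ of $B'$. Decompose $R^1p_{2*}\bC$ on $\varphi^{-1}(T)$ under the group of this cover. The invariant part is the constant system $H^1(B',\bC)$. The rest is a sum of systems $\varphi^*M_a(\bL)$, where $a\neq0$ and $\bL$ is an irreducible summand of $\varphi_*\bC$. By \eqref{invariants} it suffices to show that
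\[
H^0(\varphi^{-1}(T),\varphi^*M_a(\bL))=\Hom_T(\varphi_*\bC,M_a(\bL))
\]
vanishes. Since $M_a(\bL)$ is irreducible or zero, we only have to check that it is not one of the irreducible summands of $\varphi_*\bC$. These have rank $1$ or $5$.

If $\rk\bL=5$, then \eqref{rank} gives $\rk M_a(\bL)=4+4+4-5=7$. If $\bL=\bL(i,2i)$, then by Lemma \ref{hyper} the rank of $M_a(\bL)$ is $0$ or $2$, unless $i\neq0$ and $a=2i$. In this last case $M_a(\bL)\cong\bL(3i,4i)$, which is not of the form $\bL(i',2i')$ because $6i\neq 4i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nopencil}]
Let $\tau$ be a covering transformation of $B'\to C$ of order $2k$. The curve $B=B'/\langle\tau\rangle$ is \'etale of degree $q-1$ over $C$, so it has genus $q$. Set
\[
\sigma(b_1,b_2,z)=(b_2,\tau b_1,-z).
\]
This birational map of $Z$ lifts the involution of $Y$ which exchanges $x$ and $y$. As $Z$ is normal and finite over $Y$, it is an automorphism. We have $\sigma^2(b_1,b_2,z)=(\tau b_1,\tau b_2,z)$, so $\sigma$ has order $4k$ and $\langle\sigma^2\rangle$ acts freely. Every subgroup of prime order of $\langle\sigma\rangle$ is contained in $\langle\sigma^2\rangle$. Hence $\langle\sigma\rangle$ acts freely.

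Let $S=Z/\langle\sigma\rangle$. By Lemma \ref{uniform}, $K_S$ is ample, $K_S^2=9\chi(S)$, and
\[
\chi(S)=\frac{25N^2}{4k}=25k(q-1)^2 .
\]
For forms $\omega,\omega'$ on $B'$ one has $\sigma^*(p_1^*\omega+p_2^*\omega')=p_1^*\tau^*\omega'+p_2^*\omega$. By Lemma \ref{forms}, the holomorphic $1$-forms of $S$ are therefore the forms $p_1^*\omega+p_2^*\omega$ with $\omega\in H^0(\Omega^1_B)$. So $S$ has irregularity $q$, and \eqref{bmy} gives $h^{1,1}=p_g+q+1=\chi(S)+2q$.

Finally, if $\omega$ and $\omega'$ are linearly independent, then
\[
(p_1^*\omega+p_2^*\omega)\wedge(p_1^*\omega'+p_2^*\omega')
=p_1^*\omega\wedge p_2^*\omega'-p_1^*\omega'\wedge p_2^*\omega
\]
is non-zero, by the K\"unneth formula on $B'\times B'$. A pencil of genus $\geq2$ would give two independent $1$-forms with zero wedge product. So $S$ has no such pencil.
\end{proof}

\section{Applications}

Theorem \ref{main} can be stated in topological terms. Let $(b^+,b^-)$ denote the signature of the intersection form. For a projective surface, $b_1$ is even and $b^+$ is odd.

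\begin{proposition}
Let $b_1\geq0$ be even and let $b^+\geq 26b_1+1267$ be odd. A smooth projective surface with invariants $(b_1,b^+,b^-)$ exists if $2b^-\geq b^++b_1+33$, and does not exist if $2b^-<b^++b_1-1$.
\end{proposition}

\begin{proof}
By Hodge theory $b_1=2q$, $b^+=2p_g+1$ and $b^-=h^{1,1}-1$. Now apply Theorem \ref{main} and \eqref{bmy}.
\end{proof}

The surfaces of Theorem \ref{nopencil} also give lattices with large first Betti number and no non-abelian free quotient.

\begin{proposition}
There are mutually commensurable torsion-free cocompact lattices $\Gamma_q\subset \mathrm{PU}(2,1)$, for $q\geq2$, with first Betti number $2q$ and Euler characteristic $75(q-1)^2$, none of which surjects onto a non-abelian free group.
\end{proposition}

\begin{proof}
Take $k=1$ in Theorem \ref{nopencil}. By Yau's theorem \cite{Ya}, $S$ is the quotient of the ball by a torsion-free cocompact lattice $\Gamma_q$, and $c_2(S)=3\chi(S)=75(q-1)^2$. The surface $Z$ is \'etale over both $S$ and $Z_1$, and $Z_1$ does not depend on $q$. So the lattices are commensurable.

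A surjection onto a non-abelian free group would give two independent real classes in $H^1(S)$ with zero cup product. Their $(1,0)$-parts $\omega,\omega'$ satisfy $\omega\wedge\omega'=0$. They are independent, since otherwise the cup product would be a non-zero multiple of the non-zero class of $i\,\omega\wedge\overline\omega$. The Castelnuovo--de Franchis theorem would then give a pencil of genus $\geq2$.
\end{proof}

\begin{remark}
The first Betti number of $\Gamma_q$ is of the order of the square root of the covolume. By comparison, for the congruence towers of compact ball quotients considered by Marshall \cite{Ma}, the first Betti number is $O(\mathrm{vol}^{3/8+\epsilon})$.
\end{remark}

\end{document}
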